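\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Obf}{\mathsf{Obf}}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}

\title{Unconditional Obfuscation in the Bounded Storage Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider program obfuscation against an adversary with unlimited time but
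limited memory, where the obfuscated program is a stream too long for the
adversary to store. Guan and Zhandry \cite{GZ21} introduced this notion and
proposed candidates for virtual grey box security. Finding a provably secure
construction for general circuits has remained open.

We give two such constructions and prove them secure with no computational
assumption. In the first, obfuscator and evaluator use memory
$M\cdot\poly(s,\lambda,\log M)$ for circuits of size $s$ and security parameter
$\lambda$, and security holds against memory $M^2$. In the second, the
evaluator's memory depends only polylogarithmically on the adversary's, and the
adversary may replay the same stream many times. One-way functions suffice to
make the obfuscator's memory equally small.

Both constructions publish univariate polynomials in such a way that anyone can
evaluate them, while a reader with bounded memory learns only a few of their
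values. We combine this with a garbling scheme in which one short list of
polynomials holds a separate garbled circuit for each of the $2^n$ inputs.
\end{abstract}

\section{Introduction}

To obfuscate a program is to rewrite it so that it can still be run but gives
away nothing else. The study of this task has had to work around two limits.
The natural ``virtual black box'' (VBB) definition cannot be met for general
circuits \cite{BGI12}. Even the much weaker notion of indistinguishability
obfuscation cannot be achieved with statistical security unless the polynomial
hierarchy collapses \cite{GR07}, and its constructions rest on strong hardness
assumptions \cite{JLS21}.

For many other tasks, Maurer's \emph{bounded storage model} \cite{Mau92} removes
the need for assumptions by limiting the adversary's memory instead of its time.
Key agreement \cite{CM97} and oblivious transfer \cite{CCM98} are possible
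unconditionally in this model. The classical protocols let the adversary have
about the square of the honest parties' memory; see \cite{DM04} for a matching
lower bound for key agreement.

\medskip
\noindent{\bf Prior work: The proposal of \cite{GZ21}.}
Guan and Zhandry brought the two subjects together under the name \emph{online
obfuscation}. The obfuscated program is a stream, an honest user evaluates it as
it goes by, and when the stream ends the program is gone. They gave a negative
result for VBB security and therefore adopted \emph{virtual grey box} (VGB)
security \cite{BC10}, in which the simulator has unlimited time but only
polynomially many queries to the program. They showed that this primitive leads
to ``disappearing'' ciphertexts and signatures, which cannot exist in the
standard model. They also proposed candidate obfuscators, without a proof of
security.

Later work has bypassed the primitive or assumed it. Guan, Wichs and Zhandry
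\cite{GWZ22} obtained related encryption and signature schemes by other means.
Grey box obfuscation is tied to functional encryption with bounded storage in
\cite{BS23,BMMS26}, and the latter paper records unconditional security with a
quadratic memory gap as a conjecture about the candidates of \cite{GZ21}.
Unconditional one-time programs are known when the bound is on \emph{quantum}
storage \cite{BS25}.

The difficulty in the classical setting is that the adversary can run many
honest evaluators side by side. A garbled circuit \cite{Yao86} is safe for one
input only, and two evaluators with complementary inputs hold both keys of every
input wire. A separate garbled circuit for each input would be safe, but
exponentially long.

\subsection{Our main result: Obfuscation for all circuits without assumptions}

We resolve the problem with new constructions. The security notion is given in
Definition~\ref{def:obf}; it asks for statistical simulation of the adversary's
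entire final memory.

\begin{theorem}\label{thm:main}
Let $n\le s$ and $\lambda$ be positive integers, and consider circuits
$C:\zo^n\to\zo$ of size at most $s$.
\begin{enumerate}
\item[(a)] For every $M$ there is an obfuscator that is $2^{-\lambda}$-secure,
with $8M$ queries, against one-pass adversaries with $M^2$ bits of memory. Both
$\Obf$ and $\Eval$ run in time $\poly(s,\lambda,M)$ and use
$M\cdot\poly(s,\lambda,\log M)$ bits of memory.
\item[(b)] For every $T$ there is an obfuscator that is $2^{-\lambda}$-secure,
with $96T$ queries, against all $p$-pass adversaries with $m$ bits of memory such
that $pm\le T$. Both algorithms run in time $\poly(s,\lambda,T)$, and $\Eval$
uses $\poly(s,\lambda,\log T)$ bits of memory.
\item[(c)] If one-way functions exist and $s,T\le\poly(\lambda)$, then $\Obf$ in
(b) can also be made to use $\poly(s,\lambda,\log T)$ bits of memory. Simulation
is then computationally indistinguishable for polynomial-time adversaries, and
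$\Eval$ errs on each input with negligible probability.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) is the unconditional statement with a quadratic gap, and we prove it as
a warmup in Section~\ref{sec:warmup}. Parts (b) and (c) are proved in
Section~\ref{sec:full}. In (b) the obfuscator has to remember its coins, so only
the evaluator is small. Throughout, adversaries are classical, correctness has a
negligible error, and the stream is polynomially longer than the adversary's
memory. We do not analyze the candidates of \cite{GZ21}.
\end{remark}

\noindent{\bf The central tool: Garbling with polynomials.}
We turn $C$ into a short list of univariate polynomials over an exponentially
large field. One value of each suffices to compute $C(x)$, and any $q$ values of
each can be simulated from $O(q)$ queries to $C$
(Proposition~\ref{prop:garble}). What remains is to publish a polynomial so that
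a bounded adversary learns only $q$ of its values.

\medskip
\noindent{\bf The warmup.}
For one pass, we mask the polynomial with an inner product of two vectors of
random polynomials. An adversary that could not store the first vector can remove
the mask only at a few points.

\medskip
\noindent{\bf The full result.}
With replay, both vectors leak, and they do so adaptively. We mask with a sum of
two inner products and prove a query-to-communication lifting theorem for this
mask (Theorem~\ref{thm:lift}).

\section{Technical Overview}

\subsection{Garbling with polynomials (Proposition~\ref{prop:garble})}

To someone who sees $q$ of its values, a random polynomial of degree much larger
than $q$ is a random function. So we let every key in Yao's garbled circuit be a
random polynomial in a variable $u$. The garbled tables become polynomials in
$u$, and each value of $u$ yields its own garbled circuit.

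Two steps of Yao's scheme are not of low degree. The first is shuffling the rows
of a table. We instead present each table as an interpolating rational function,
which is symmetric in the rows. (Interpolation was used for garbled tables in
\cite{PSSW09}.) The second is releasing only the keys of the input that $u$
encodes, since the bits of $u$ have exponential degree. Instead the evaluator
\emph{walks} to $u$. It starts at $0$ with one public key, and for each input bit
it either stays or shifts by a fixed field element. Garbled gates carry its keys
from the old point to the new one, and a shift does not change degrees. This tree
of instances resembles those in \cite{GGM86,AJ15,BV15}.

\subsection{The warmup result: one pass and a quadratic gap}

To send a polynomial $Z$, stream a random vector $X$ of polynomials, then another
such vector $Y$, and then $Z+\ip XY$. A reader who kept $X(a)$ recovers $Z(a)$.
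Inner products are a standard defense against leakage \cite{DDV10}; the point
here is that collisions of $\ip XY$ are governed by greatest common divisors. As
a result, bounded information about $X$ helps only modulo one polynomial of small
degree.

The sender must remember $X$, so $X$ alone is too short to overwhelm the
adversary. In the manner of \cite{CM97}, we hide it among decoys. This fails with
constant probability and handles only low degrees. A masked form of Horner's rule
repairs both defects.

\subsection{The full result: many passes}

With replay the adversary is a communication protocol between the holders of $X$
and $Y$. Lifting theorems simulate such protocols by queries
\cite{GLM16,GPW17,CFK21}, and we borrow their notion of a dense set and the
density-restoring partition of \cite{GPW17}. Those theorems use a separate gadget
for each queryable position, whereas our exponentially many positions share a
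string of polynomial length. We add two ingredients.

\begin{enumerate}
\item {\bf Two masks that take turns.} While one inner product leaks, the other
is kept almost uniform outside the queried points. The unqueried part of $Z$ then
has no effect on the leakage.
\item {\bf Control of derivatives.} Fixing $X$ and $Y$ at a point can bias the
derivative of $\ip XY$ there. We let the simulator fix that derivative too, and
we publish a high Frobenius power of the polynomial, so that derivatives carry no
further information.
\end{enumerate}

\section{Preliminaries}

\subsection{The model: obfuscation against bounded storage}

A \emph{$p$-pass adversary with $m$ bits of memory} reads a string from left to
right $p$ times and keeps an $m$-bit state from one symbol to the next. Its
transitions are arbitrary randomized maps that may depend on the position.

\begin{definition}\label{def:obf}
An obfuscator consists of a randomized algorithm $\Obf$, which writes a string
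given $C$, and an algorithm $\Eval$, which reads the string once given $x$. It is
\emph{$\varepsilon$-secure with $r$ queries} against a class of adversaries if
the following hold.
\begin{enumerate}
\item For every $C$, with probability at least $1-\varepsilon$ the string makes
$\Eval$ output $C(x)$ for all $x$.
\item Every adversary in the class has a computationally unbounded simulator,
making at most $r$ queries to $C$, with this property. For every $C$ and every
initial state, which the simulator is given, its output is within statistical
distance $\varepsilon$ of the adversary's final state.
\end{enumerate}
\end{definition}

The initial state is arbitrary and the whole final state is simulated. So the
guarantee survives any interaction before or after the stream, including the
disclosure of $C$. Over several fresh streams, the errors and queries add up.

\subsection{Point queries}

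Let $\F$ be the field with $Q=2^\ell$ elements. A \emph{point query} to
$F\in\F[u]$ names an element $a$ of the algebraic closure and returns
$F(a)\in\F(a)$. Its \emph{cost} is $[\F(a):\F]$. Conjugate points give the same
information and count as one query.

A \emph{random function} $f$ takes independent uniform values $f(a)\in\F(a)$ at
one point of each conjugacy class, and satisfies $f(a^Q)=f(a)^Q$. The Chinese
remainder theorem gives the following.

\begin{fact}\label{fact:indep}
Under adaptive point queries of total cost at most $d$, a uniformly random
polynomial of degree less than $d$ is perfectly indistinguishable from a random
function.
\end{fact}

\begin{fact}\label{fact:frob}
If $P$ is a power of two and $G\ne0$ has degree at most $P$, then $F^P\bmod G$ is
determined by the values of $F$ at the roots of $G$.
\end{fact}

Indeed, if $F-F'$ vanishes at those roots, then $G$ divides
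$(F-F')^P=F^P-(F')^P$.

\subsection{Binary forms}

Let $S_j$ be the space of homogeneous forms of degree $j$ in two variables over
$\F$. It has dimension $j+1$, and $S_j=0$ for $j<0$. We identify $f\in S_j$ with
the polynomial $f(u,1)$ of degree at most $j$.

A \emph{modulus} is a nonzero form $G$, up to scalars, and $|G|$ is its degree as
a form. There are at most $2Q^h$ moduli of degree $h$. A \emph{class modulo $G$}
in $S_j$ is a coset of $GS_{j-|G|}$. If $|G|\le j+1$ there are $Q^{|G|}$ classes.
Homogenizing a quotient of polynomials gives the next fact.

\begin{fact}\label{fact:affine}
Among polynomials $Z$ of degree at most $j-|G|$, the class of $Z$ modulo $G$ in
$S_j$ is determined by $Z\bmod G(u,1)$.
\end{fact}

\begin{lemma}\label{lem:ideal}
If $f_1,\dots,f_k\in S_j$ are not all zero and have greatest common divisor $G$,
then $\sum_i f_iS_j=GS_{2j-|G|}$.
\end{lemma}

\begin{proof}
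Divide by $G$ to get coprime forms of degree $e\le j$. We must show that they
generate $S_{e+j}$, which is clear for $e=0$. For $e\ge1$, extend scalars to the
algebraic closure; this preserves dimensions. Take a nonzero $f$ in the span, and
an $f'$ in the span that avoids the finitely many roots of $f$. The map
$(a,b)\mapsto af+bf'$ on $S_j^2$ has kernel $\{(f'h,-fh):h\in S_{j-e}\}$. So its
image has dimension $2(j+1)-(j-e+1)=e+j+1$.
\end{proof}

\subsection{Dense sets}

We work with vectors of $50$ forms, with classes taken componentwise, and write
$\ip XY=\sum_{i=1}^{50}X_iY_i$. A nonempty set $\cX\subseteq S_D^{50}$ is
\emph{dense beyond $G$} if it lies in one class modulo $G$ and, whenever
$1\le|H|\le D+1-|G|$, each class modulo $GH$ contains at most a $Q^{-30|H|}$
fraction of $\cX$. The next lemma adapts the partition of \cite{GPW17}.

\begin{lemma}\label{lem:partition}
Let $\cX$ lie in one class modulo $G$, where $|G|\le D+1$. There are a partition
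$\cX_1,\cX_2,\dots$ of $\cX$ and moduli $H_k$ with $|GH_k|\le D+1$ such that
$\cX_k$ is dense beyond $GH_k$ and
\[
|\cX_k|\ge Q^{-30|H_k|}\,|\cX_{\ge k}|,\qquad\text{where }
\cX_{\ge k}=\textstyle\bigcup_{i\ge k}\cX_i .
\]
\end{lemma}

\begin{proof}
Given the remaining set $\cX_{\ge k}$, choose $H_k$ of largest degree, subject to
$|GH_k|\le D+1$, such that some class modulo $GH_k$ contains at least a
$Q^{-30|H_k|}$ fraction of it. The choice $H_k=1$ always qualifies. Let $\cX_k$
be the intersection with that class. If a modulus $H$ violated the density of
$\cX_k$, then $H_kH$ would qualify, contradicting maximality.
\end{proof}

\section{Garbling with Polynomials}\label{sec:garble}

\begin{proposition}\label{prop:garble}
Let $q\ge1$ and $\ell\ge n$. There are $N=\poly(s)$, $E=O(N^2q^2)$, and a
randomized map from circuits $C$ to an element $\kappa\in\F$ and a list of at
most $9N$ polynomials of degree less than $E$, with the following properties.
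\begin{enumerate}
\item[(a)] Given $\kappa$ and $x$, an efficient evaluator queries the polynomials
in order, each at no more than one point of $\F$, and stores $O(N)$ field
elements. With probability at least $1-2^{n+2}N/Q$ it outputs $C(x)$ for all $x$.
\item[(b)] Suppose an algorithm receives $\kappa$ and makes adaptive point
queries of total cost at most $q$ to each polynomial. Its view can be simulated
within distance $1300Nq^2/Q$ using at most $8q$ queries to $C$.
\item[(c)] The coins are $O(N^2q)$ field elements. With read access to them and
to the gates, each polynomial can be evaluated efficiently on $\F$ using $O(1)$
field registers and counters.
\end{enumerate}
\end{proposition}

\subsection{The network of gates}

By passing to a universal circuit \cite{Val76}, we may assume that all our
circuits have the same public wiring and differ only in their gate functions.
Each gate has one or two distinct input wires, and the output wire feeds no gate.

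Fix $\theta_1,\dots,\theta_n\in\F$ linearly independent over $\F_2$. For
$x\in\zo^i$ put $\pt(x)=\sum_{j\le i}x_j\theta_j$. For $0\le i\le n$ create wires
$w_{i,0},\dots,w_{i,i}$ of \emph{level} $i$. The wires $w_{n,1},\dots,w_{n,n}$
are the inputs of $C$, and all wires of $C$ have level $n$.

Every gate $g$ has a function $f_g$ and a \emph{shift} $\delta_g\in\F$. The gates
of $C$ have shift $0$. For each $i<n$ and $\beta\in\zo$, add these unary gates,
all with shift $\beta\theta_{i+1}$:
\begin{itemize}
\item for each $j\le i$, an identity gate from $w_{i,j}$ to $w_{i+1,j}$;
\item a gate from $w_{i,0}$ to $w_{i+1,i+1}$ computing the constant $\beta$.
\end{itemize}
Let $N$ be the total number of gates. Order them by level and then topologically.

An \emph{instance} of a wire or gate is that wire or gate together with a point
$a$ of the algebraic closure. The instance $(g,a)$ reads its input wires at $a$
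and writes its output wire at $a+\delta_g$. An instance of a wire of level $i$ is
\emph{active} if $a=\pt(x)$ for some $x\in\zo^i$. This $x$ is unique. The
\emph{value} of the instance is $x_j$ for $w_{i,j}$, with $x_0=0$; for a wire of
$C$ it is the value of that wire on input $x$.

The inputs of a gate instance are either all active or all inactive, and we call
the gate instance active or inactive accordingly. An active gate instance has an
active output, whose value is $f_g$ applied to the input values.

\subsection{The polynomials}

Put $d=33Nq$. For each wire $w$ choose \emph{keys} $K_{w,0},K_{w,1}\in\F[u]$. For
each gate $g$ of arity $k$ choose $\Psi_g\in\F[u]$, and $\rho_{g,v}\in\F[u]$ for
every \emph{row} $v\in\zo^k$. All are independent and uniform of degree less than
$d$, except that the output wire has the constant keys $K_{w,b}=b$.

For a gate $g$ with inputs $w_1,\dots,w_k$ and output $w'$, define
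\[
z_v=\sum_{j\le k}K_{w_j,v_j}(u),\qquad
y_v=\Psi_g(z_v)+K_{w',f_g(v)}(u+\delta_g).
\]
Its \emph{table} is the following pair of polynomials in a new variable $z$:
\[
A(z)=\sum_v\rho_{g,v}\prod_{v'\ne v}(z-z_{v'}),\qquad
B(z)=\sum_v\rho_{g,v}\,y_v\prod_{v'\ne v}(z-z_{v'}).
\]
Both have degree less than $2^k$ in $z$, and
\begin{equation}\label{eq:table}
A(z_v)=\rho_{g,v}\prod_{v'\ne v}(z_v-z_{v'}),\qquad B(z_v)=y_vA(z_v).
\end{equation}
For each gate in order, the list contains the at most $8$ coefficients of $A$ and
$B$, which are polynomials in $u$, followed by $\Psi_g$. Their degrees are at
most $(d-1)(d+3)$, so we take $E=d^2+2d$. Set $\kappa=K_{w_{0,0},0}(0)$.
Property (c) follows from Horner's rule.

The \emph{active key} of an active wire instance $(w,a)$ with value $b$ is
$K_{w,b}(a)$. All other key values are \emph{inactive}. The \emph{active row} of
an active gate instance is the vector of its input values.

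On input $x$, the evaluator starts with the active key $\kappa$. At level $i<n$
it uses the gates with $\beta=x_{i+1}$ at the point $a=\pt(x_1\cdots x_i)$, and
then it uses the gates of $C$ at $a=\pt(x)$. At each gate it adds its input keys
to get $z_v$ for the active row $v$. It queries the table at $a$ and $\Psi_g$ at
$z_v$. By \eqref{eq:table}, the active output key is $B(z_v)/A(z_v)+\Psi_g(z_v)$,
and the last such key is $C(x)$.

The denominator is a product of at most four factors, each uniform in $\F$. A
union bound over the at most $2^nN$ active gate instances proves (a).

\subsection{Simulating point queries}

We prove (b). We may assume that the algorithm is deterministic, that a query to
one coefficient of a table returns the whole table at that point, and that no
query is repeated.

Each gate's table is queried at points of total cost at most $8q$. So each key is
evaluated at total cost at most $8Nq+1$, each $\rho_{g,v}$ at cost at most $8q$,
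and each $\Psi_g$ at cost at most $4\cdot8q+q$. By Fact~\ref{fact:indep} we may
replace all these random polynomials by independent random functions. Call this
the \emph{real} experiment.

The simulator holds a random function $\Psi_g$ for each gate. It holds a
\emph{label} for each active wire instance, which is uniform in $\F$ except that
the label of the output wire at $\pt(x)$ is $C(x)$. It gives the label of
$(w_{0,0},0)$ as $\kappa$ and answers queries to $\Psi_g$ directly.

For a table query $(g,a)$ it draws $A$ and $B$ uniformly among polynomials over
$\F(a)$ of degree less than $2^k$. If the instance is active, it conditions $B$
on
\begin{equation}\label{eq:active}
B(z^*)=\bigl(\Psi_g(z^*)+L\bigr)A(z^*),
\end{equation}
where $z^*$ is the sum of the input labels and $L$ is the output label. This uses
only the wiring, and one query to $C$ for each queried active instance of the
last gate. That is at most $8q$ queries.

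We compare the two experiments by the method of \cite{Pat08}. Extend the
simulation by declaring the labels to be the active keys and sampling the
inactive keys as in the real experiment. The view is independent of the inactive
keys. Call a row of a queried gate instance \emph{dark} unless it is the active
row. The \emph{lit points} of $g$ are the direct queries to $\Psi_g$ and the
points $z_v$ of the active rows of queried instances of $g$.

An \emph{extended transcript} lists the view, all keys at the wire instances read
or written by queried gate instances, and the values of each $\Psi_g$ at its lit
points. It is \emph{good} if for every dark row $v$ of every queried $(g,a)$:
\begin{enumerate}
\item[(i)] $\F(z_v)=\F(a)$;
\item[(ii)] $z_v$ is not conjugate to a lit point of $g$, nor to the point of any
other dark row of $g$;
\item[(iii)] $A(z_v)\ne0$.
\end{enumerate}

A good transcript of the simulation has the same probability in the real
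experiment. The keys and lit values contribute the same factor to both. Given
them, consider a queried instance with $r$ dark rows. Its points $z_v$ are
distinct. So by \eqref{eq:table} and (iii), the real table equals the listed one
exactly when each $\rho_{g,v}(a)$, and $\Psi_g(z_v)$ for each dark row, takes one
prescribed value in $\F(a)$. The equation for the active row already holds by
\eqref{eq:active}. By (i) and (ii), all the prescribed quantities, over all
instances, are independent and uniform in their fields $\F(a)$. The instance thus
contributes $|\F(a)|^{-2^k-r}$, as it does in the simulation.

It remains to bound the probability that the simulated transcript is not good.
Condition on the view, the active keys and the lit values. A dark $z_v$ contains
an inactive key, so it is uniform in $\F(a)$. Let $e=[\F(a):\F]$. Then (i) fails
with probability $0$ if $e=1$, and at most $2Q^{-e/2}\le2/Q$ otherwise. Condition
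(iii) fails with probability at most $4/Q$, counting the chance that $A=0$.

For (ii), $z_v$ is conjugate to any fixed point with probability at most
$e/Q^e\le1/Q$. This covers lit points and rows of other instances of $g$, which
involve independent keys. Two rows of the same inactive instance have independent
points. In an active instance all points lie in $\F$, and the difference of two
of them contains an inactive key, so it is uniform. Each comparison therefore
fails with probability at most $1/Q$.

A gate has at most $32q$ dark rows and at most $33q$ points to compare with. The
total failure probability is at most $N\cdot32q\,(33q+6)/Q\le1300Nq^2/Q$. This
finishes the proof of Proposition~\ref{prop:garble}. \qed

\section{Warm-up: One Pass with a Quadratic Memory Gap}\label{sec:warmup}

In this section $q=M$ and $D=2q+\ell$. The adversary makes one pass and has $M^2$
bits of memory.

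\subsection{Sending a polynomial of low degree}

A \emph{link} sends a polynomial $Z$ of degree at most $D$ as follows. The sender
picks $i\in[M]$ uniformly. It streams independent uniform vectors
$X^{(1)},\dots,X^{(M)}\in S_D^{50}$ and remembers only $X=X^{(i)}$. It then
streams $i$, a uniform $Y\in S_D^{50}$, and $W=Z+\ip XY\in S_{2D}$.

A reader interested in $a\in\F$ stores every $X^{(j)}(a)$ and outputs
$W(a)+\ip{X(a)}{Y(a)}=Z(a)$. The sender stores $O(D)$ field elements and the
reader stores $O(M)$.

\begin{lemma}\label{lem:link}
From any initial state, the adversary's state after a link can be simulated
within distance $2/Q$ by a procedure of the following kind. Without access to
$Z$, it either \emph{fails}, with probability at most $1/2$, or names a nonzero
polynomial $G$ of degree at most $q$. It then receives $Z$ in the first case and
$Z\bmod G$ in the second.
\end{lemma}

\begin{proof}
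Let $\sigma$ be the state after $X^{(M)}$. It suffices to simulate
$(\sigma,i,Y,W)$. Let $\iota$ be the base-two logarithm of the ratio between the
probability of $X$ given $(\sigma,i)$ and its uniform probability. The $X^{(j)}$
are independent, so $\E\iota=\frac1M\sum_jI(X^{(j)};\sigma)\le M$.

The negative part of $\iota$ has mean at most $1$, since $t\log_2(1/t)\le1$ on
$(0,1]$. Hence the event $\mathcal L=\{\iota\le4(M+1)\}$ has probability at least
$3/4$. Declare failure unless $\mathcal L$ holds and
$\Pr[\mathcal L\mid\sigma,i]\ge1/4$. Failure has probability at most $1/2$. The
simulator samples $\sigma$, $i$ and the failure flag. On failure it samples $X$
from its conditional distribution and computes $W$ from $Z$.

Otherwise each value of $X$ has conditional probability at most
\[
2^{4M+6}Q^{-50(D+1)}\le Q^{10q-50(D+1)}.
\]
So $X$ is a mixture of uniform distributions on sets $\cX$ of size
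$Q^{50(D+1)-10q}$ \cite{CG88}. Partition each such set by
Lemma~\ref{lem:partition}, starting from the modulus $1$. Parts with
$|\cX_{\ge k}|<|\cX|/Q$ have total mass below $1/Q$, and we charge them to the
error. Any other part is dense beyond a modulus $G$ satisfying
\[
Q^{-30|G|}\,Q^{50(D+1)-10q-1}\le|\cX_k|\le Q^{50(D+1-|G|)},
\]
so $|G|\le q\le D/2$. The simulator samples a part.

For each $Y$, the form $\ip XY$ lies in a known class $\cK_Y$ modulo $G$, of size
$Q^{2D+1-|G|}$. Let $X,X'$ be independent and uniform in the part. If $X\ne X'$
and the components of $X-X'$ have greatest common divisor $GH$, then by
Lemma~\ref{lem:ideal} the form $\ip{X-X'}Y$ is uniform on a space of size
$Q^{2D+1-|G|-|H|}$. By density, each $H$ of positive degree occurs with
probability at most $Q^{-30|H|}$, and $\Pr[X=X']\le Q^{-30(D+1-|G|)}$. Therefore
\[
Q^{2D+1-|G|}\Pr\bigl[\ip XY=\ip{X'}Y\bigr]
\le1+\sum_{h\ge1}2Q^hQ^hQ^{-30h}+Q^{2D+1-30(D+1-|G|)}\le1+Q^{-2}.
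\]
By Cauchy--Schwarz, as in the leftover hash lemma \cite{HILL99}, the pair $(Y,W)$
is within $1/Q$ of a uniform $Y$ followed by a uniform element of $Z+\cK_Y$. By
Fact~\ref{fact:affine}, this class depends only on $Z\bmod G(u,1)$.
\end{proof}

\subsection{A chain of links}

To send a polynomial $F$ of degree less than $E$, let $P$ be the least power of
two with $P\ge2q$. Put $Z=F^P$ and $J=PE$. Write $Z$ in nested Newton form over
$J$ fixed points of $\F$:
\[
h_0=0,\qquad h_j=\mu_jh_{j-1}+c_j,\qquad h_J=Z .
\]
Here the $\mu_j$ are fixed monic linear polynomials. Each $c_j$ is a divided
difference of $Z$, so it can be computed from evaluations of $F$ with $O(1)$
registers. Append $\ell$ more steps with $\mu_j=1$ and $c_j=0$.

Let $R_0=R_{J+\ell}=0$, and let $R_1,\dots,R_{J+\ell-1}$ be independent uniform
polynomials of degree less than $D$. For $j=1,\dots,J+\ell$, link $j$ sends
\[
Z_j=\mu_jR_{j-1}+R_j+c_j .
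\]
The reader starts with $t=0$ and updates $t\leftarrow\mu_j(a)t+Z_j(a)$. After
link $j$ it holds $h_j(a)+R_j(a)$. It ends with $F(a)^P$, from which it recovers
$F(a)$.

\begin{lemma}\label{lem:chain}
From any initial state, the adversary's state after the chain can be simulated
within distance $3(J+\ell)/Q$ by point queries to $F$ of total cost at most $q$.
\end{lemma}

\begin{proof}
Replace each link by the procedure of Lemma~\ref{lem:link}, at a total cost of
$2(J+\ell)/Q$. Link $j$ now either fails and is answered with $Z_j$, or names
$G_j$ and is answered with $Z_j\bmod G_j$. Stop, without answering, as soon as
$\ell$ consecutive links fail. This happens with probability at most
$(J+\ell)/Q$. Otherwise there is a first link $j^*>J$ that does not fail. Put
$G^*=G_{j^*}$.

Fix the coins of the link procedures, so that the earlier answers determine each
request. Let $Z'$ be any polynomial of degree less than $J$, with Newton
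coefficients $c'_j$. We claim that a sequence of answers is equally likely under
$Z$ and $Z'$ in two cases: when it ends before link $j^*$ is answered, and when
$Z\equiv Z'\pmod{G^*}$.

Put $\Gamma=1$ in the first case and $\Gamma=G^*$ in the second. Let
$\Delta_0=0$. For each answered link $j$ before $j^*$, let
\[
\Delta_j=\mu_j\Delta_{j-1}+c_j+c'_j,
\]
reduced modulo $\Gamma G_j$ if link $j$ did not fail. Let all other $\Delta_j$ be
$0$; in particular $\Delta_{J+\ell}=0$. A reduction leaves degree less than $2q$,
and fewer than $\ell$ consecutive answered links fail, so $\deg\Delta_j<D$. Thus
$R_j\mapsto R_j+\Delta_j$ is a bijection on the masks.

Apply this bijection and replace $Z$ by $Z'$. For an answered link before $j^*$,
the polynomial $Z_j$ is unchanged if the link failed, and changes by a multiple
of $G_j$ otherwise. In the second case, $Z_{j^*}$ changes by
$\Delta_{j^*-1}\equiv Z+Z'\equiv0\pmod{G^*}$, and later links do not change. This
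proves the claim.

The simulator runs the experiment with the zero polynomial until $G^*$ is named.
It learns $Z\bmod G^*$ from Fact~\ref{fact:frob} and picks any $Z'$ with this
remainder. It then samples the rest of the experiment for $Z'$, conditioned on
the answers so far. By the claim, this simulates the stopped experiment exactly.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:main}(a)}

The obfuscator streams $\kappa$ and then one chain for each polynomial of
Proposition~\ref{prop:garble}. It stores $O(N^2M+\ell)$ field elements, and the
evaluator stores $O(M+N)$. Replace the chains one at a time by the simulators of
Lemma~\ref{lem:chain}, and apply Proposition~\ref{prop:garble}(b) to the
resulting algorithm. This uses $8M$ queries to $C$.

The simulation and correctness errors are at most $2^n\poly(N,M,\ell)/Q$. Taking
$\ell$ to be a large enough constant multiple of $n+\lambda+\log(NM)$ makes both
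at most $2^{-\lambda}$. \qed

\section{Obfuscation Against Many Passes}\label{sec:full}

\subsection{Overview of the encoding and its analysis}

In this section put $c=4T$ and $q=3c$. Let $P$ be the least power of two with
$P\ge2q$, and put $D=PE$. Assume $Q\ge1+50(D+1)\ell$.

The encoding of a polynomial $F$ of degree less than $E$ consists of four
independent uniform \emph{shares} $X_1,Y_1,X_2,Y_2\in S_D^{50}$, followed by
\[
W=F^P+\Pi_1+\Pi_2\in S_{2D},\qquad\text{where }\Pi_i=\ip{X_i}{Y_i}.
\]
Each form is written as its list of values at fixed points of $\F$. By Lagrange
interpolation, a reader obtains $F(a)$ in one pass with $O(1)$ registers.

\begin{theorem}\label{thm:lift}
Suppose an adversary receives $W$ and then adaptively requests at most $c$ bits,
each an arbitrary function of one share. There is a stateful simulator, making
point queries to $F$ of total cost at most $q$, whose interaction with any such
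adversary is within distance $8q/Q$ of the real one, for every $F$.
\end{theorem}

We view the shares as the inputs of four players who form two pairs. We add
announcements to the adversary's protocol so that one pair always has an almost
uniform inner product within a known class. We then bound the degree of the
modulus that defines this class.

\subsection{Clean pairs}

A pair of sets $\cX,\cY\subseteq S_D^{50}$ is \emph{clean modulo $G$} if both are
dense beyond $G$ and $\ip XY$ lies in a single class $\cK$ modulo $G^2$ for all
$X\in\cX$ and $Y\in\cY$. The pair of full sets is clean modulo $1$.

\begin{lemma}\label{lem:uniform}
Suppose $(\cX,\cY)$ is clean modulo $G$, with $|G|\le D$. For independent uniform
$X\in\cX$ and $Y\in\cY$, the form $\ip XY$ takes each value in $\cK$ with
probability $(1\pm1/Q)/|\cK|$.
\end{lemma}

\begin{proof}
Put $j=D-|G|$ and write $X=X_0+GX'$ and $Y=Y_0+GY'$, with $X',Y'\in S_j^{50}$.
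Fix a linear map $S_{2D}\to S_{2j}$ that sends $G^2f$ to $f$. It is a bijection
on $\cK$. It sends $\ip XY$ to
\[
\Xi=\alpha(X')+\beta(Y')+\ip{X'}{Y'}
\]
for some functions $\alpha,\beta$. We bound the Fourier coefficients of $\Xi$.

Let $\phi$ be a nonzero linear functional on $S_{2j}$, and let $r\ge1$ be the
rank of the bilinear form $\phi(ff')$ on $S_j$. We claim that the kernel of this
form is $HS_{j-r}$ for a modulus $H$ of degree $r$, and that at most $2Q^{2r}$
functionals have rank $r$.

If $r=j+1$, any $H$ of that degree works, and there are only $Q^{2j+1}$
functionals. Otherwise let $H$ be the greatest common divisor of the kernel. By
Lemma~\ref{lem:ideal}, $\phi$ vanishes on $HS_{2j-|H|}$. So the kernel is exactly
$HS_{j-|H|}$, and $|H|=r$. There are at most $2Q^r$ choices of $H$, and $Q^r$
functionals vanish on $HS_{2j-r}$. This proves the claim.

Thus $\phi(\ip{X'}{Y'})$ is a nondegenerate bilinear form in the classes of $X'$
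and $Y'$ modulo $H$, which range over $\F^{50r}$. Fix a nontrivial additive
character $\chi$ of $\F$. Applying $\chi$ to this form gives a matrix with
orthogonal rows and operator norm $Q^{25r}$. By density, the distribution of
either class has Euclidean norm at most $Q^{-15r}$. The terms $\alpha$ and
$\beta$ only multiply the entries of these two vectors by numbers of absolute
value at most $1$. Hence $|\E\,\chi(\phi(\Xi))|\le Q^{-5r}$.

The nontrivial Fourier coefficients therefore have total absolute value at most
$\sum_{r\ge1}2Q^{-3r}\le1/Q$. Fourier inversion gives the lemma.
\end{proof}

\subsection{The refined protocol}

Fix $W$ and the adversary's coins. Each player has a \emph{current set}, namely
its inputs that are consistent with the transcript. Pair $i$ has a modulus $G_i$,
initially $1$. To \emph{clean} a pair starting from a modulus $G$, do the
following.

\begin{enumerate}
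\item Both players announce their classes modulo $G$. Let $X_0,Y_0$ be fixed
representatives of these classes. The players then announce the \emph{cross
terms} $\ip X{Y_0}$ and $\ip{X_0}Y$ modulo $G^2$.
\item The first player announces which part contains its input, in the partition
of its current set given by Lemma~\ref{lem:partition}. Let $H$ be the modulus of
that part. If $|H|\ge1$, replace $G$ by $GH$ and return to Step 1, unless now
$|G|>q$, in which case the protocol halts with \emph{overflow}.
\item The second player does the same. If again $|H|=0$, set $G_i=G$ and finish.
\end{enumerate}

On finishing, both sets are dense beyond $G$. Also $G^2$ divides
$\ip{X-X_0}{Y-Y_0}$, so the cross terms determine $\ip XY$ modulo $G^2$. The pair
is therefore clean modulo $G_i$.

The protocol runs in \emph{stages}, each involving one \emph{working} pair.
\begin{itemize}
\item If $G_1=G_2$, the adversary makes its next request. The relevant player
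announces the bit, and its pair is cleaned starting from the common modulus.
\item Otherwise one modulus properly divides the other. The pair with the smaller
modulus is cleaned starting from the larger one.
\end{itemize}
Throughout each stage the other, \emph{resting}, pair is clean modulo a modulus
of degree at most $q$. These resting moduli form a chain under divisibility.

Each execution of Step 1 either follows a request, or uses a modulus of larger
degree than its pair has used before. So Step 1 is executed at most $c+2q$ times,
and there are at most $3q$ stages.

\begin{lemma}\label{lem:overflow}
If the four inputs are independent and uniform, overflow has probability at most
$Q^{-7q}$.
\end{lemma}

\begin{proof}
For each player, let $e$ be the degree of the last modulus for which it has
announced a class or a part; for a part this modulus is $GH$. Initially $e=0$.
Let $\Phi$ be the product over the players of $Q^{50(D+1-e)}/|\cX|$, where $\cX$
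is the current set. Then $\Phi\ge1$, with equality at the start. Let $\gamma$ be
the sum of the degrees $|H|$ announced so far. It equals the degree of the
largest modulus so far.

We assign each announcement a \emph{charge}, known before it is made, that bounds
the expected factor by which it multiplies $\Phi Q^{20\gamma}$. Note that an
announcement with at most $b$ possible values multiplies $1/|\cX|$ by at most $b$
in expectation.

\begin{itemize}
\item A requested bit has charge $2$.
\item A class that raises $e$ by $h$ has at most $Q^{50h}$ possible values, so it
has charge $1$.
\item For a cross term, let $G^-,X_0^-,Y_0^-$ be the data of the pair's previous
Step 1, with $G^-=1$ if there was none. We have
\[
\ip X{Y_0}=\ip X{Y_0^-}+\ip{X_0^-}{Y_0-Y_0^-}+\ip{X-X_0^-}{Y_0-Y_0^-}.
\]
Modulo $(G^-)^2$, the first term was already announced, the second is public, and
the third vanishes. The other cross term is symmetric. So the charge is
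$Q^{2(|G|-|G^-|)}$. These charges multiply to at most $Q^{2q}$ for each player.
\item Announcing the part $\cX_k$ multiplies $\Phi Q^{20\gamma}$ by
$Q^{-30|H_k|}|\cX|/|\cX_k|\le|\cX|/|\cX_{\ge k}|$. The expectation of this is at
most
\[
\sum_k\frac{|\cX_k|}{|\cX_{\ge k}|}\le\sum_{t=1}^{|\cX|}\frac1t
\le1+50(D+1)\ell\le Q .
\]
So the charge is $Q$. There are at most $2(c+2q)$ such announcements.
\end{itemize}

All charges together multiply to at most $2^cQ^{8q}Q^{2c+4q}\le Q^{13q}$. The
quantity $\Phi Q^{20\gamma}$ divided by the charges so far is a nonnegative
supermartingale starting at $1$. At overflow it is at least $Q^{7q}$. Markov's
inequality gives the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lift}}

By Lemma~\ref{lem:uniform} with $G=1$, the real $W$ is within $1/Q$ of uniform,
and the simulator samples it uniformly. Given $W$, the real shares are uniform
subject to
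\[
\Pi_1+\Pi_2=Z^*,\qquad\text{where }Z^*=W+F^P .
\]
Write $\Pr^*$ for this distribution, and $\Pr$ for independent uniform shares.

We first bound overflow under $\Pr^*$. Lemma~\ref{lem:uniform} gives
$\Pr[\Pi_1+\Pi_2=Z^*]\ge\frac12Q^{-(2D+1)}$. If a transcript $\tau$ ends in
overflow, then applying the same lemma to the resting pair gives
$\Pr[\Pi_1+\Pi_2=Z^*\mid\tau]\le2Q^{2q-(2D+1)}$. By Bayes' rule,
$\Pr^*[\tau]\le4Q^{2q}\Pr[\tau]$. By Lemma~\ref{lem:overflow}, overflow has
probability at most $4Q^{-5q}\le1/Q$ under $\Pr^*$.

The simulator generates the refined transcript one stage at a time. Suppose the
resting pair is clean modulo $G$, with class $\cK$, and the working pair has
current sets $\cX,\cY$. Under $\Pr^*$, given the transcript, the probability of
working inputs $(X,Y)$ is proportional to the probability that the resting inner
product equals $Z^*+\ip XY$. By Lemma~\ref{lem:uniform}, this conditional
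distribution has support
\[
\bigl\{(X,Y)\in\cX\times\cY:\ \ip XY\in Z^*+\cK\bigr\},
\]
and it is within $2/Q$ of uniform on that set. The simulator samples uniformly
from the set, runs the stage on the sample, and keeps only the announcements.
After an overflow it answers arbitrarily.

To know the set, it needs the class of $F^P$ modulo $G^2$. We have
$\deg F^P<D\le2D-2q$ and $2q\le P$. So by Facts~\ref{fact:affine} and
\ref{fact:frob}, the values of $F$ at the roots of $G(u,1)$ suffice. The resting
moduli form a divisibility chain and have degree at most $q$, so these queries
have total cost at most $q$.

The error is at most $1/Q$ for $W$, $1/Q$ for overflow, and $2/Q$ for each of at
most $3q$ stages. The total is at most $8q/Q$. \qed

\subsection{Concluding the proof of Theorem~\ref{thm:main}(b) and (c)}

The obfuscator writes $\kappa$ and an independent encoding of each polynomial of
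Proposition~\ref{prop:garble}. The evaluator stores $O(N)$ field elements.

Consider a $p$-pass adversary with $m$ bits of memory, and fix its coins. Each
time it crosses a share, its new state is an $m$-bit function of that share,
determined by its old state. So it can be run given $\kappa$, all the forms $W$,
and $4pm\le c$ requested bits from each encoding.

Fix the polynomials and replace the encodings by the simulators of
Theorem~\ref{thm:lift}, one at a time. At each step, the rest of the experiment
is an adversary of the kind allowed in that theorem. The resulting algorithm uses
only $\kappa$ and point queries of cost at most $q$ to each polynomial.
Proposition~\ref{prop:garble}(b) simulates it with $8q=96T$ queries to $C$. The
total error is at most $(72Nq+1300Nq^2)/Q$.

Take $\ell$ to be a large enough constant multiple of $n+\lambda+\log(NT)$. Then
this error and the correctness error are at most $2^{-\lambda}$, and our
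assumption on $Q$ holds. This proves (b).

For (c), note that every symbol of the output is a coin, the element $\kappa$, or
a value of some $W$ at a point of $\F$. By Proposition~\ref{prop:garble}(c) and
Lagrange interpolation, each can be computed in memory $\poly(s,\lambda,\log T)$
given random access to the coins. One-way functions yield a pseudorandom function
\cite{HILL99,GGM86}, and we use it to supply the coins. The output is then
computationally indistinguishable from that of (b). A polynomial-time adversary's
final state, and the evaluator's output on a fixed input, are efficiently
computable from the output. So both guarantees carry over. \qed

\end{document}
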